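\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Back reaction of polymers and topological entropy]
{Back reaction of polymers on a random flow: dilute limit, topological entropy and onset before the coil-stretch transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hookean polymers coupled to the randomly forced two-dimensional Navier--Stokes equations, at any Reynolds number, as the concentration tends to zero. The physical theory predicts that the polymers then act on the flow only above the coil-stretch transition $\beta\lambda=1$, where $\beta$ is the relaxation time and $\lambda$ is the Lyapunov exponent of the pure solvent. We prove that this prediction is false. The topological entropy $h$ of the solvent flow is strictly larger than $\lambda$, and as soon as $\beta h>1$ the polymers dissipate a fixed fraction of the injected energy, however small their concentration. For small $\beta$ this fraction tends to zero. The proof follows a material curve pulled taut among random tracers.
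\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A flexible polymer in a chaotic flow is pulled open by the velocity gradient and pulled back by its own elasticity. In the \emph{Hookean} model its position $X_t$ and end-to-end vector $R_t$ obey
\begin{equation}\label{dumbbell}
dX_t=u(X_t,t)\,dt,\qquad dR_t=\nabla u(X_t,t)R_t\,dt-\frac1\beta R_t\,dt+\sqrt{2/\beta}\,dB_t .
\end{equation}
Here $\beta$ is the relaxation time and $B$ is a Brownian motion. Let $\lambda$ be the Lyapunov exponent of the Lagrangian flow. If $\beta\lambda<1$, a typical polymer is \emph{coiled} and the law of $|R|$ has a power tail. If $\beta\lambda>1$, it is \emph{stretched}. This is the coil-stretch transition \cite{BFL,Chertkov}.

The transition matters because of what polymers do to the fluid. Tiny concentrations change the dissipation of a turbulent flow, provided the relaxation time is long enough \cite{Lumley}. Balkovsky, Fouxon and Lebedev \cite{BFL,BFL2} identified the onset of this effect with the coil-stretch transition. In their theory the polymers have no essential influence on the flow when $\beta\lambda<1$. Only molecules far in the tail are long enough to push back, and their proportion vanishes with the concentration.

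We show that for Hookean polymers in two dimensions the onset comes strictly earlier.

\subsection{Sketch of the main results}
The conformation tensor $\bT$, the thermal average of $R\otimes R$, solves a closed equation. Coupling it to the fluid gives the Oldroyd-B system on the torus $\T^2$:
\begin{equation}\label{OB}
\begin{cases}
du+(u\cdot\nabla u+\nabla p-\nu\Delta u)\,dt=c\,J_\ell\Div\bT\,dt+dW,\qquad \Div u=0,\\[2pt]
\partial_t\bT+v\cdot\nabla\bT=(\nabla v)\bT+\bT(\nabla v)^t-\dfrac2\beta(\bT-I),\qquad v=J_\ell u .
\end{cases}
\end{equation}
The constant $c>0$ is proportional to the concentration. The force $dW$ is white in time and injects energy at a mean rate $\eps$. The operator $J_\ell$ is a mollifier of width $\ell$, and $J_0$ is the identity. Its only purpose is to guarantee global smooth solutions. \emph{All our bounds are uniform in $\ell$}, so one may let $\ell\to0$ first.

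In the long run a Newtonian fluid dissipates all of $\eps$ by viscosity. In \eqref{OB} the polymers dissipate a part $\eps_p$. This reduction of the viscous dissipation is the counterpart of drag reduction in flows without walls \cite{PMP}.

Three stretching rates of the \emph{pure solvent} enter: the Lyapunov exponent $\lambda$, the topological entropy $h$, and the mean $\Lambda$ of the Lipschitz norm of the velocity. For every $\nu>0$ we prove that $\lambda<h$ and that
\[
\beta<1/\Lambda\ \Longrightarrow\ \lim_{c\to0}\eps_p=0,
\qquad\qquad
\beta>1/h\ \Longrightarrow\ \liminf_{c\to0}\eps_p>0 .
\]
In the non-empty range $1/h<\beta<1/\lambda$, a test polymer in the solvent is coiled. Yet an arbitrarily small concentration of such polymers changes the energy balance by an amount of order one.

The reason is topological. Bounded elastic energy forbids material lines to grow faster than $e^{t/\beta}$. In the solvent they grow at least at the rate $h$. This growth comes from exceptional trajectories, but in the plane it is also imposed by the braiding of \emph{typical} fluid particles. To slow it down, the polymers must change the motion of typical particles.

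\subsection{Literature review}

\subsubsection{Passive and active polymers}
Flandoli and Tahraoui \cite{FT} derived the power tail and the transition from a scaling limit of a synthetic, white-in-time velocity field. Their analysis was continued in \cite{Tahraoui} and extended to finitely extensible springs in \cite{BT}. In these works the velocity is prescribed. Here it solves the Navier--Stokes equations and responds to the polymer stress.

It is well known that the mean stress of passive Hookean polymers diverges before the transition \cite{BFL}. This says nothing about the size of the back reaction, which could cut off the tail at a cost that vanishes with $c$. Our result is that the cost does not vanish.

For the solvent we rely on the Lagrangian chaos and ergodicity theorems of Bedrossian, Blumenthal and Punshon-Smith \cite{BBP1,BBP2}.

\subsubsection{Braids and stability of entropy}
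Boyland, Aref and Stremler \cite{BAS} showed that braiding rods force the stretching of material lines. Thiffeault \cite{Thiffeault} proposed to measure entropy from the braid of tracer particles, and taut bands among tracers are used numerically in \cite{RSSM}. Bounds on the braiding of random points by a norm of the velocity go back to Gambaudo and Lagrange \cite{GL}. We use all these ideas.

Alves and Meiwes \cite{AM} proved that the entropy of a Hamiltonian surface map is lower semicontinuous in Hofer's metric; see also \cite{AMS}. Those results concern the iterates of one perturbed map. Our perturbation depends on the whole past, and it is small only in probability and on time average.

\subsubsection*{Structure of the paper}
Section \ref{s:setting} fixes the setting and lists the known results that we use. Section \ref{s:main} states the theorems, and Section \ref{s:ideas} explains the difficulties. Section \ref{s:gap} proves $h>\lambda$. Section \ref{s:curves} treats the growth of arbitrary curves in the solvent, and Section \ref{s:taut} the geometry of taut curves. The dilute limit is analysed in Section \ref{s:dilute}.

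\section{Notations, assumptions and problem formulation}\label{s:setting}

\subsection{Notations and assumptions on the noise}
The torus $\T^2=(\R/2\pi\mathbb Z)^2$ has distance $d$ and normalized Lebesgue measure $dx$. We write $\|\cdot\|$ for the $L^2$ norm. For a matrix, $|\cdot|$ is the operator norm, and $\|\cdot\|_\infty$ is its supremum. Flows are lifted to $\R^2$ without change of notation. The noise is
\[
W_t=\sum_{k\in\mathbb Z^2\setminus\{0\}}q_k\,\mathsf e_k\,W^k_t,\qquad C^{-1}|k|^{-b}\le q_k\le C|k|^{-b},\qquad b>5 .
\]
Here $(\mathsf e_k)$ is the real Fourier basis of divergence-free fields and the $W^k$ are independent Brownian motions for a filtration $(\mathcal F_t)$. Put $\eps=\frac12\E\|W_1\|^2$. Fix $\sigma$ with $\max(4,b-2)<\sigma<b-1$. Let $H\subset C^3$ be the space of divergence-free $H^\sigma$ fields with zero mean.

\subsection{The solvent and its Lagrangian description}
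We denote by $U$ a solution of
\begin{equation}\label{NS}
dU+(U\cdot\nabla U+\nabla p-\nu\Delta U)\,dt=dW,\qquad\Div U=0,
\end{equation}
and by $\phi_t$ its Lagrangian flow. The following facts are proved in \cite{BBP1,BBP2}; see also \cite{KS} for well-posedness. In them $\kappa_0>0$ is a constant.

\begin{itemize}
\item[(N1)] Equation \eqref{NS} is globally well posed in $H$, with pathwise continuous dependence on $U_0$. It is strong Feller and has a unique invariant measure $\mu$.
\item[(N2)] There is $\lambda>0$ such that $t^{-1}\log|D\phi_t(x)e|\to\lambda$ a.s., for every $U_0$, $x$ and unit vector $e$.
\item[(N3)] For $\xi=(x,e)$ let $\xi_t$ consist of $\phi_t(x)$ and the direction of $D\phi_t(x)e$, up to sign. The process $(U_t,\xi_t)$ has a unique invariant measure $\hat\mu$. There is $V(U)=(1+\|U\|_H^2)^{m_0}e^{\eta_0\|\nabla U\|^2}$ in $L^2(\mu)$, with $m_0\ge1$ and $\eta_0>0$, such that
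\[
|\E F(U_t,\xi_t)-\hat\mu(F)|\le Ce^{-\kappa_0t}V(U_0)\qquad\text{whenever }|F|\le V .
\]
\item[(N4)] For $x\ne y$ let $\zeta_t=(U_t,\phi_t(x),\phi_t(y))$. There is $\mathcal V\ge1$ in $L^1(\mu\otimes dx\otimes dy)$ such that
\[
\E\mathcal V(\zeta_t)\le Ce^{-\kappa_0t}\mathcal V(\zeta_0)+C,\qquad
\|\mathrm{Law}(\zeta_t)-\mu\otimes dx\otimes dy\|_{TV}\le Ce^{-\kappa_0t}\mathcal V(\zeta_0).
\]
\end{itemize}
We also use two standard properties.
\begin{itemize}
\item[(N5)] Let $t>0$, let $\mathcal O\subset H$ be open and non-empty, and let $g$ be a smooth Hamiltonian diffeomorphism. For every $U_0$ and $\delta>0$, the event $\{U_t\in\mathcal O,\ \|\phi_t-g\|_{C^1}<\delta\}$ has positive probability. This probability is lower semicontinuous in $U_0$.
\item[(N6)] For some $m$, $\sup_{t\ge1}\E\|\nabla U_t\|_\infty^2\le C(1+\|U_0\|)^m$. As $U_0$ ranges over $\{\|\nabla U_0\|\le M\}$, the laws of $\int_0^1\|\nabla U_t\|_\infty dt$ are tight, and so are the laws of $U_1$ in $H$.
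\end{itemize}
Property (N5) holds because all $q_k$ are non-zero. The stochastic convolution has full support, so every continuous path in $H$ issued from $U_0$ lies in the support of $U$. Property (N6) is parabolic smoothing \cite[Chapter 2]{KS}.

Put $d_n(x,y)=\max_{1\le j\le n}d(\phi_jx,\phi_jy)$. Let $s_n(\Gamma,\rho)$ be the largest cardinality of a subset of $\Gamma$ whose mutual $d_n$-distances exceed $\rho$. With $U_0$ distributed as $\mu$, define
\[
h=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\E\log s_n(\T^2,\rho),\qquad
\Lambda=\E\|\nabla U_0\|_\infty .
\]
Thus $h$ is the usual topological entropy of the random flow \cite{KL}. Both numbers are finite.

\subsection{The coupled system}
Let $0<c\le1$ and $0\le\ell\le1$. For $\ell>0$, $J_\ell$ is the convolution with a smooth even probability density supported in the ball of radius $\ell$. An \emph{initial datum} consists of $u_0\in H$ and a smooth positive definite $\bT_0$. A \emph{solution} of \eqref{OB} is adapted and global, with $u\in C([0,\infty);H)$ and $\bT\in C^1$.

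Write $E_t=\frac c2\int\tr\bT_t\,dx$ for the elastic energy and $\mathcal E_t=\frac12\|u_t\|^2+E_t$. It\^o's formula gives
\begin{equation}\label{energy}
d\mathcal E+\Big(\nu\|\nabla u\|^2+\frac2\beta(E-c)\Big)dt=\eps\,dt+(u,dW).
\end{equation}
For $\ell>0$ the energy controls all derivatives of $v$ and of $J_\ell\Div\bT$, so every datum has a unique solution. The \emph{mean polymer dissipation} is
\[
\eps_p(t)=\frac1t\int_0^t\frac2\beta\,\E(E_s-c)\,ds .
\]
Apply It\^o's formula also to $\mathcal E^m$, and note that the martingale in \eqref{energy} has bracket at most $C\mathcal E\,dt$. For each $m\ge1$ this gives
\begin{equation}\label{apriori}
\sup_t\E\mathcal E_t\le \mathcal E_0+C,\qquad
\frac1t\int_0^t\E\big(\|\nabla u_s\|^2+\mathcal E_s^m\big)ds\le C_m\quad\text{for }t\ge1+\mathcal E_0^m .
\end{equation}
The constants do not depend on $c$, $\ell$ or the datum.

\section{Main results}\label{s:main}

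\begin{theorem}\label{t:gap}
For every $\nu>0$ one has $h>\lambda$.
\end{theorem}
\begin{proof} See Section \ref{s:gap}. \end{proof}

\begin{theorem}\label{t:main}
Assume $\beta h>1$. There are $\eps_*,c_0,\ell_0>0$, depending only on $\nu$, $\beta$ and $(q_k)$, with the following property. For every initial datum there is $C_0$ such that every solution of \eqref{OB} with $0<c\le c_0$ and $0\le\ell\le\ell_0$ satisfies
\[
\eps_p(t)\ge\eps_*\qquad\text{for all }t\ge C_0(1+|\log c|).
\]
\end{theorem}
\begin{proof} See Section \ref{ss:main}. \end{proof}

\begin{theorem}\label{t:small}
Assume $\beta\Lambda<1$. Then $\limsup_{t\to\infty}|\eps_p(t)|\to0$ as $c\to0$, uniformly in $\ell$ and in the initial datum.
\end{theorem}
\begin{proof} See Section \ref{ss:small}. \end{proof}

\begin{corollary}\label{c:main}
Let $\beta$ lie in the non-empty interval $(1/h,1/\lambda)$.
\begin{enumerate}
\item Passive polymers in the stationary solvent flow are coiled: their stationary conformation tensor is a.s.\ finite almost everywhere.
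\item For $0<c\le c_0$, let $u$ be a solution with $0\le\ell\le\ell_0$, or any limit in law, in $L^2_{loc}([0,\infty);L^2)$, of the solutions with a fixed datum as $\ell\to0$. Then
\[
\limsup_{t\to\infty}\frac\nu t\int_0^t\E\|\nabla u_s\|^2ds\le\eps-\eps_* .
\]
For the pure solvent this limit equals $\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
The passive tensor is $\frac2\beta\int_0^\infty e^{-2s/\beta}F_sF_s^t\,ds$, where $F_s$ is the deformation of the particle over the last $s$ units of time. By Kingman's theorem $s^{-1}\log|F_s|\to\lambda<1/\beta$, so the integral converges. By \eqref{energy} and Theorem \ref{t:main}, the average in (2) is at most $\eps-\eps_*+\mathcal E_0/t$ for $t\ge C_0(1+|\log c|)$. This bound does not involve $\ell$, and it passes to the limit by lower semicontinuity.
\end{proof}

\begin{remark}
The limits in (2) exist along subsequences, by \eqref{energy} and the Aubin--Lions lemma. So the result does not rest on global regularity for $\ell=0$.
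\end{remark}

\begin{remark}
The theorems place the onset in $[1/\Lambda,1/h]$. We do not determine its exact value, nor the dependence of $\eps_*$ on $\nu$. Infinite extensibility is used in an essential way, and nothing is claimed for springs of fixed maximal length.
\end{remark}

\section{About the proofs and their difficulties}\label{s:ideas}

Let $\Phi_t$ be the flow of $v$. Solving the second equation of \eqref{OB} along trajectories gives
$\bT_t\circ\Phi_t\ge e^{-2t/\beta}D\Phi_t\,\bT_0\,D\Phi_t^t$. By \eqref{apriori} and the Cauchy--Schwarz inequality,
\begin{equation}\label{speed}
\E\int|D\Phi_t|\,dx\le C\,c^{-1/2}e^{t/\beta},
\end{equation}
with $C$ depending on the datum. The concentration enters the prefactor but not the rate.

Suppose that $\eps_p$ is small. Then on most time windows $v$ is close to a solution of \eqref{NS}. One would like to conclude that lines grow at a rate close to $h$, which contradicts \eqref{speed}. There are three obstacles.

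First, the closeness is only in $L^2$, which gives no control of $D\Phi_t$. Second, because of the factor $c^{-1/2}$, the growth must be followed for a time of order $|\log c|$. So long an interval contains bad windows, and a single one might undo all earlier stretching. Third, the curve at the start of a window depends on the past in an unknown way.

To deal with the first two, we add finitely many random tracers and retain only the homotopy class of a material curve in their complement. This class is stable under $L^2$-small perturbations. The logarithm of its size changes at a rate controlled by $\|\nabla v\|$, so rare bad windows cost little.

The third obstacle requires growth at rate $h$ for \emph{every} curve. This fails for the length, since a curve wound up in a tiny ball grows at rate $\lambda$ for a long time. We therefore fix $\theta>1$ with $\theta\lambda>h$, and measure a path $\gamma:[0,1]\to\R^2$ by
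\begin{equation}\label{N}
N(\gamma)=\sup_{0\le r_0<\dots<r_m\le1}\ \sum_i\min\big(1,|\gamma(r_{i+1})-\gamma(r_i)|\big)^\theta .
\end{equation}
Small pieces now grow at rate $\theta\lambda$, and large pieces multiply at rate $h$. The functional $N$ is bounded by the length and is superadditive under concatenation. If $f$ is $K$-Lipschitz with $K\ge1$, then $N(f\gamma)\le K^\theta N(\gamma)$.

\section{The entropy exceeds the Lyapunov exponent}\label{s:gap}

In this section $U$ is stationary. We tilt Lebesgue measure slightly towards the points that stretch more. The gain in stretching is of first order in the tilt, while the cost in relative entropy is of second order.

\subsection{A covering lemma}
The next lemma is a simple case of the reparametrization technique of Yomdin and Burguet \cite{Yomdin,Burguet}. Let $f_1,\dots,f_n$ be area-preserving $C^2$ diffeomorphisms of $\T^2$, and let $K_k=\|Df_k\|_\infty+\|D^2f_k\|_\infty$. Let $x_k$ be the orbit of $x$, and let $e_k$ be the normalized image along it of $e_0=(1,0)$. Put
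\[
a_k(x)=|Df_k(x_{k-1})e_{k-1}|,\qquad g_k(x)=|Df_k(x_{k-1})|/a_k(x)\ge1 .
\]

\begin{lemma}\label{l:cover}
Let $B_1,\dots,B_n$ be closed balls of radius $\rho\le1/10$, and let $B=\{x:x_k\in B_k\text{ for all }k\}$. Then, with an absolute constant $C$,
\[
\int_B\prod_ka_kg_k^{-2}\,dx\le C^{n+1}\prod_k(1+\rho K_k).
\]
\end{lemma}
\begin{proof}
Call a curve $\alpha:[0,1]\to\T^2$ \emph{straight} if $0<|\alpha'|\le3\rho$ and $\|\alpha''\|_\infty\le\frac1{10}\min|\alpha'|$. Restrictions are always reparametrized affinely, and they remain straight. A horizontal circle is a union of at most $C/\rho$ straight curves.

Consider one step, with map $f$, constant $K$ and ball $B'$. Cut a straight curve into $\lceil30\rho K\rceil$ equal pieces $\alpha$, so that $l=\|\alpha'\|_\infty\le1/(10K)$. Let $A\ge1$ be the maximum of $|Df|$ on $\alpha$. On $\alpha$ we have $|Df|\ge0.9A$ and $|\alpha'|\ge0.9\,l$. Hence $\omega=f\circ\alpha$ has length at most $1/10$, and
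\[
|\omega''|\le Al/5,\qquad |\omega'|\ge0.8\,Al/g,\qquad\text{where }g=|Df(\alpha)|\,|\alpha'|/|\omega'| .
\]
For each $j\ge0$, cut $[0,1]$ into $100\cdot2^j$ equal intervals. Keep those intervals $I$ that contain a point where $2^j\le g<2^{j+1}$. They satisfy $|I|\,\|\omega''\|_\infty\le\frac1{100}\min_I|\omega'|$. On the smallest interval containing $I\cap\omega^{-1}(B')$, the curve $\omega$ has a chord of length at most $2\rho$. So this restriction is straight, or is a point, which we discard. Give it the weight $4^{-j}$. The total weight produced by one straight curve is at most $C(1+\rho K)$.

Iterate, multiplying the weights. Up to a countable set, every $x\in B$ on the circle lies in a final interval of weight at least $\prod_kg_k(x)^{-2}$. The integral of $\prod_ka_k$ over a final interval is the length of a straight curve, hence at most $3\rho$. Sum over the intervals and integrate over the circles.
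\end{proof}

\subsection{Fluctuations of the stretching}
Let $G(U,x,e)=e\cdot\nabla U(x)e$, so that
\[
S_t(\xi):=\log|D\phi_t(x)e|=\int_0^tG(U_s,\xi_s)\,ds .
\]
By (N2), $\hat\mu(G)=\lambda$. By (N3), the function $\psi(U_0,\xi)=\int_0^\infty(\E_{U_0}G(U_t,\xi_t)-\lambda)\,dt$ satisfies $|\psi|\le CV$, and
\[
M_t(\xi)=S_t(\xi)-\lambda t+\psi(U_t,\xi_t)-\psi(U_0,\xi)
\]
is a martingale. Moreover $|M_i-M_{i-1}|\le Y_i$, where $(Y_i)$ is a stationary square-integrable sequence that depends only on the velocity on $[i-1,i]$.

\begin{lemma}\label{l:chi}
There is a measurable $\chi$ with values in $(0,1]$ such that, for all $U_0$, $x\ne y$ and $e,e'$,
\[
\E_{U_0}|M_1(x,e)-M_1(y,e')|\ge\chi(U_0,x,y).
\]
\end{lemma}
\begin{proof}
Let $A_\pm$ be the event that $\|U_1\|_H<1$, $|D\phi_1(y)|<2$ and $|D\phi_1(x)-\mathrm{diag}(K^{\pm1},K^{\mp1})|<1$. Both events have positive probability by (N5). Given $e$, on one of them
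\[
S_1(x,e)-S_1(y,e')\ge\log(K/\sqrt2-1)-\log2 ,
\]
while the terms containing $\psi$ are bounded by $CV(U_0)$. Choose $K=K(U_0)$ so that the difference of the martingales is then at least $1$. Take $\chi=\min_\pm\PP_{U_0}(A_\pm)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gap}}
We write $S_t(x)$ and $M_t(x)$ for the initial direction $(1,0)$.

\subsubsection*{Step 1: the tilted measure}
Let $\tau$ be a large integer and $0<\eta<1/2$. Put $\Delta_k(x)=M_{k\tau}(x)-M_{k\tau-1}(x)$. Let $b_k(x,y)$ be $\mathrm{sign}(\Delta_k(x)-\Delta_k(y))$ minus its conditional expectation given $\mathcal F_{k\tau-1}$. Define random measures by
\[
m_0=dx,\qquad m_k=w_k\,m_{k-1},\qquad w_k(x)=1+\eta\int b_k(x,y)\,m_{k-1}(dy).
\]
Since $b_k$ is antisymmetric and $|b_k|\le2$, each $m_k$ is a probability measure and $|w_k-1|\le2\eta$. Also $\E[w_k(x)\mid\mathcal F_{k\tau-1}]=1$ for every $x$. Thus the measures $\PP(d\omega)m_k(dx)$ are consistent on the filtration $\mathcal F_i\otimes\mathcal B(\T^2)$, and their first marginal is $\PP$. Write $\tilde\E$ for the corresponding expectation. From $w\log w\le(w-1)+(w-1)^2$ we get
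\begin{equation}\label{KL}
\tilde\E\log\frac{dm_k}{dx}\le4\eta^2k .
\end{equation}

Let $I_k=\E\iint\mathcal V(\zeta_{k\tau})\,dm_k\,dm_k$. By (N4), $I_k\le4(Ce^{-\kappa_0\tau}I_{k-1}+C)$. Hence $I_k\le I_*$ for all $k$ and all large $\tau$, with $I_*$ independent of $\tau$ and $\eta$. Let $\bar\chi>0$ be the mean of $\chi$ under $\mu\otimes dx\otimes dy$. By Lemma \ref{l:chi} and (N4), we can fix $\tau$ so large that
\[
\E\iint|\Delta_k(x)-\Delta_k(y)|\,dm_{k-1}\,dm_{k-1}\ge\bar\chi-CI_*e^{-\kappa_0(\tau-1)}\ge\bar\chi/2 .
\]
Now $\Delta_k$ has zero conditional mean and $b_k$ is antisymmetric. So $\tilde\E\Delta_k$ equals $\eta/2$ times the left-hand side. All other unit increments of $M$ have mean zero under $\tilde\E$. Therefore
\begin{equation}\label{gain}
\tilde\E S_{k\tau}\ge k(\lambda\tau+\eta\bar\chi/4)-C .
\end{equation}
Fix $\eta$ so small that $\delta_0:=(\eta\bar\chi/4-4\eta^2)/\tau>0$ and $2\eta\,\E Y_1<\lambda$.

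\subsubsection*{Step 2: the tangent vector remains expanding}
Let $L$ be a multiple of $\tau$, and let $f_k$ be the flow map over $[(k-1)L,kL]$. We claim that
\begin{equation}\label{oL}
\sup_k\tilde\E\log g_k=o(L)\qquad\text{as }L\to\infty .
\end{equation}
Let $t=(k-1)L$. Let $D_1,\dots,D_L$ be the derivatives of the unit-time maps along the orbit after time $t$, and put $\alpha_i=\exp(S_{t+i}-S_t)$. In orthonormal frames that follow the tangent vector, $D_i$ is upper triangular with diagonal $(\alpha_i/\alpha_{i-1},\alpha_{i-1}/\alpha_i)$. Multiplying these matrices gives
\[
g_k\le1+\alpha_L^{-2}+\sum_i\frac{|D_i|}{\alpha_i\alpha_{i-1}}\le(L+2)\max_i|D_i|\max_{0\le i\le L}\alpha_i^{-2}.
\]
Under $\tilde\E$, the conditional mean of $M_j-M_{j-1}$ is at most $2\eta\hat Y_j$ in absolute value, where $\hat Y_j=\E[Y_j\mid\mathcal F_{j-1}]$. So
\[
-\log\alpha_i\le\sum_{t<j\le t+i}(2\eta\hat Y_j-\lambda)+|\tilde M_i|+CV(U_t)+CV(U_{t+i}),
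\]
where $\tilde M$ is a martingale under $\tilde\E$ with increments bounded in $L^2$. The terms of the sum are stationary and ergodic, with negative mean. By the ergodic theorem, the maximum of the sum over $i\le L$ has expectation $o(L)$. The maxima of the other terms, and of $\log|D_i|$, have expectation $O(\sqrt L)$, by Doob's inequality and square integrability. This proves \eqref{oL}.

\subsubsection*{Step 3: conclusion}
The torus is covered by $s_{nL}(\T^2,\rho)$ sets of the kind considered in Lemma \ref{l:cover}. Apply Jensen's inequality $\log\int e^F dx\ge\int(F-\log\frac{dm}{dx})\,dm$ with $m=m_{nL/\tau}$ and $F=S_{nL}-2\sum_k\log g_k$. Then take expectations and use \eqref{KL}--\eqref{oL}. We obtain
\[
\E\log s_{nL}(\T^2,\rho)\ge nL(\lambda+\delta_0)-n\,o(L)-n\,\E\log(1+\rho K_1)-C(n+1).
\]
The variable $\log K_1$ is integrable. Divide by $nL$ and let $n\to\infty$, then $\rho\to0$, then $L\to\infty$. This gives $h\ge\lambda+\delta_0$. \qed

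\section{Growth of arbitrary material curves in the solvent}\label{s:curves}

\subsection{Every continuum carries the full entropy}
A \emph{continuum} is a compact connected subset of $\R^2$ with more than one point. For such a set put $h(\Gamma)=\sup_\rho\limsup_n n^{-1}\log s_n(\Gamma,\rho)$.

We use the following consequence of the ergodic theory of random maps. Take the two-sided stationary solution, and let $0<a<h$. There are random probability measures $m_\omega$ such that, a.s.\ and for $m_\omega$-almost every $x$:
\begin{itemize}
\item[(i)] for some $\rho>0$ and all large $n$, $m_\omega\{y:d_n(x,y)\le3\rho\}\le e^{-an}$;
\item[(ii)] there is an embedded $C^1$ curve through $x$ whose images under $\phi_j$ have diameters tending to zero.
\end{itemize}
Indeed, the variational principle \cite{Bog,KL} gives an ergodic invariant measure with fibre entropy larger than $a$. Then (i) follows from the Brin--Katok formula \cite{Zhu}. By Ruelle's inequality \cite{BB} and conservation of area, this measure has one positive and one negative exponent. So (ii) is the stable manifold theorem \cite{Ruelle}, which applies because $\log\|\phi_1^{\pm1}\|_{C^2}$ is integrable. The use of curves transverse to stable manifolds to capture entropy goes back to Newhouse \cite{Newhouse}.

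\begin{lemma}\label{l:continuum}
For every $U_0\in H$ and every continuum $\Gamma$, one has $h(\Gamma)\ge h$ a.s.
\end{lemma}
\begin{proof}
Fix $0<a<h$.

\emph{Step 1.} A \emph{gate} consists of orthonormal coordinates $(y_1,y_2)$ with rational origin and angle, and a rational number $0<r\le1/10$. A continuum \emph{crosses} the gate if it lies in $\{|y_2|<r\}$ and meets both $\{y_1<-r\}$ and $\{y_1>r\}$. Call the gate \emph{good} if $h(\Gamma)\ge a$ for every $\Gamma$ that crosses it. This event depends on $(U_t)_{t\ge0}$. It is coanalytic, hence universally measurable. We claim that for the stationary solution a.s.\ some gate is good.

Take $x$ satisfying (i) and (ii), with $\rho$ rational. Shorten its stable curve so that all the images have diameter at most $\rho$. For some gate, this curve contains an arc joining $\{y_2=-r\}$ to $\{y_2=r\}$ inside the square $\{|y_1|,|y_2|\le r\}$. Every crossing continuum meets this arc.

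By countability, one $\rho$, one threshold for $n$ in (i), and one gate serve all points of a set $A$ of positive outer measure $m_\omega^*(A)$. Let $\Gamma$ cross this gate. For $x\in A$ choose $y(x)\in\Gamma$ on its stable curve. Take a maximal $\rho$-separated subset $\{y(x_i)\}$ of $y(A)$ for $d_n$. The $d_n$-balls of radius $3\rho$ around the $x_i$ cover $A$. So $s_n(\Gamma,\rho)\ge m_\omega^*(A)e^{an}$ for large $n$, which proves the claim.

\emph{Step 2.} Fix a gate that is good with positive probability. Choose a Borel function $p_0\ge0$ with $\mu(p_0)>0$ and $p_0(U_0)\le\PP_{U_0}(\text{the gate is good})$. The function
\[
U_0\longmapsto\E_{U_0}p_0(U_s)-\PP_{U_0}(\|\phi_s-\mathrm{id}\|_\infty\ge r/2)
\]
is lower semicontinuous by (N1). For small $s\in(0,1)$ its $\mu$-integral is positive. It is therefore bounded below by some $p_1>0$ on a non-empty open set $\mathcal O$.

Let $\Gamma$ have diameter $\delta\le r$. It lies in a box of length $\delta$ and width $2\delta$, and it meets both ends. An area-preserving affine map sends this box to $\{|y_1|\le5r/2,\ |y_2|\le\delta^2/(5r)\}$. By cutting off quadratic Hamiltonians, we extend this map from a neighbourhood of the box to a Hamiltonian diffeomorphism of the torus. By (N5), with positive probability $U_{1-s}\in\mathcal O$, and $\phi_{1-s}\Gamma$ lies in $\{|y_2|<r/2\}$ and meets both $\{y_1<-2r\}$ and $\{y_1>2r\}$. Given this, with probability at least $p_1$ the set $\phi_1\Gamma$ crosses the gate and the gate is good for the flow after time $1$.

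Thus $p(U_0,\Gamma):=\PP_{U_0}(h(\Gamma)\ge a)$ is positive. The lower bound obtained is locally uniform in $U_0$, and in $\Gamma$ for the Hausdorff distance. Every continuum of diameter at least $\delta$ contains one with diameter in $[\delta/2,\delta]$, and these form a compact family modulo lattice translations. Hence, for every compact $\mathcal K\subset H$ and every $\delta>0$,
\[
\inf\{p(U_0,\Gamma):U_0\in\mathcal K,\ \operatorname{diam}\Gamma\ge\delta\}>0 .
\]

\emph{Step 3.} We have $\PP(h(\Gamma)\ge a\mid\mathcal F_n)\ge p(U_n,\phi_n\Gamma)$. Fix $x\ne y$ in $\Gamma$, distinct on the torus. By L\'evy's zero-one law, $h(\Gamma)\ge a$ a.s.\ on the event that $U_n\in\mathcal K$ and $d(\phi_nx,\phi_ny)\ge\delta$ for infinitely many $n$. By (N4) this event has probability at least $\mu(\mathcal K)-C\delta^2$. Since $\mathcal K$, $\delta$ and $a$ are arbitrary, the lemma follows.
\end{proof}

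\subsection{Uniform growth}

\begin{proposition}\label{p:growth}
Let $a<h$ and let $\mathcal K\subset H$ be compact. For all large integers $T$, all $U_0\in\mathcal K$ and all paths $\gamma$ with $0<N(\gamma)<\infty$,
\[
\E_{U_0}\log\frac{N(\phi_T\gamma)}{N(\gamma)}\ge aT .
\]
\end{proposition}
\begin{proof}
Fix $0<a<h$. Since $a$ is arbitrary, it suffices to obtain the bound $aT-o(T)$, uniformly in $U_0$ and $\gamma$.

\emph{Step 1.} For a path with $\delta(\gamma):=\min(1,|\gamma(1)-\gamma(0)|)>0$, let
\[
\varsigma(\gamma)=\min\{j\ge1:N(\phi_j\gamma)>8j^2e^{aj}\delta(\gamma)^\theta\}.
\]
We claim that these times are tight, uniformly in $\gamma$ and in $U_0$ in a compact set. Consider sequences $U_0^i\to U_0$ and $\gamma_i$, all driven by the same noise. It is enough to find a subsequence along which $\limsup_i\varsigma(\gamma_i)<\infty$ a.s. After lattice translations we may assume $\gamma_i(0)\to x$.

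Suppose $\delta(\gamma_i)\to0$. We may assume that the directions of the chords converge to some $e$. Then $\liminf_iN(\phi^i_j\gamma_i)/\delta(\gamma_i)^\theta\ge|D\phi_j(x)e|^\theta$. By (N2) and $\theta\lambda>a$, this a.s.\ exceeds $8j^2e^{aj}$ for some $j$.

Otherwise, along a subsequence, initial pieces of the $\gamma_i$ converge to a continuum $\Gamma$. Let $a<a'<h$. By Lemma \ref{l:continuum}, a.s.\ there are $\rho\le1$ and $n$ such that
\[
s_n(\Gamma,\rho)\ge e^{a'n},\qquad\rho^\theta(e^{a'n}-1)/n>8n^2e^{an}.
\]
Separation is an open condition. So for large $i$ the path $\gamma_i$ contains at least $e^{a'n}$ points that are separated under $\phi^i$. Order them along the path. Each consecutive pair is more than $\rho$ apart at some time $j\le n$, and one value of $j$ serves at least a fraction $1/n$ of the pairs. Hence $\varsigma(\gamma_i)\le n$.

\emph{Step 2.} Let $\eta>0$. Choose a compact set $\mathcal K'$ with $\mu(\mathcal K')\ge1-\eta$. Then choose $n$ so that $\PP_{U_0}(\varsigma(\gamma)>n)\le\eta$ for all $U_0\in\mathcal K'$ and all $\gamma$.

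Given $\gamma$, select consecutive subpaths $\gamma_i$ with $\sum\delta(\gamma_i)^\theta\ge N(\gamma)/2$, and weight them by $\delta(\gamma_i)^\theta$. By Markov's inequality, with probability at least $1-2\eta$ those with $\varsigma\le n$ carry half of the weight. Since $\sum_j1/(4j^2)<1/2$, there is then $j\le n$ such that those with $\varsigma=j$ carry at least a fraction $1/(4j^2)$. For this $j$ we have $N(\phi_j\gamma)\ge e^{aj}N(\gamma)$.

\emph{Step 3.} We conclude with the covering argument of Katznelson and Weiss \cite{KW}. Let $X_t=\log N(\phi_t\gamma)$. Call an integer $t$ \emph{bad} if $X_{t+j}-X_t<aj$ for all $1\le j\le n$. By Step 2 and (N3), for $U_0\in\mathcal K$,
\[
\PP(t\text{ is bad})\le3\eta+C_{\mathcal K}e^{-\kappa_0t}.
\]
Also $|X_{t+1}-X_t|\le Y_t:=\theta\int_t^{t+1}\|\nabla U\|_\infty$, and $\E Y_t^2\le C_{\mathcal K}$. Move from $0$ to $T$ as follows. If $t$ is bad or $t>T-n$, advance by one. Otherwise advance by some $j\le n$ with $X_{t+j}-X_t\ge aj$. This gives
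\[
X_T-X_0\ge aT-\sum_{t<T}(a+Y_t)\mathbf 1\{t\text{ is bad or }t>T-n\}.
\]
By the Cauchy--Schwarz inequality, the sum has expectation at most $C_{\mathcal K}(\sqrt\eta\,T+n)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Taut curves among tracers}\label{s:taut}

This section is deterministic. Let $P\subset\R^2$ be the periodic lift of a non-empty finite subset of $\T^2$. Let $\mathcal Y(P)$ be the metric completion of the universal cover of $\R^2\setminus P$, with its $1$-Lipschitz projection $\pi$ to $\R^2$.

A periodic Delaunay triangulation with vertex set $P$ lifts to a triangulation of $\mathcal Y(P)$. Its dual graph is a tree, it has finitely many shapes of triangles, and the link of each vertex is a line. Therefore $\mathcal Y(P)$ is a CAT(0) space \cite[Chapter II.5]{BH}. In particular any two points are joined by a unique geodesic, whose projection is polygonal. For a path $\alpha$ in $\mathcal Y(P)$ and a map $f$ of the plane, we write $N(f\alpha)$ for $N(f\circ\pi\circ\alpha)$.

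Let $\gamma$ be a path in $\R^2\setminus P$, and lift it to $\mathcal Y(P)$. The geodesic $\gamma^*$ with the same endpoints is the \emph{taut path}. Define
\[
N_P(\gamma)=\inf\{N(\alpha):\alpha\text{ is a path in }\mathcal Y(P)\text{ with these endpoints}\}.
\]
This number depends only on the homotopy class of $\gamma$ with fixed endpoints. If $f$ is the lift of a $K$-bi-Lipschitz homeomorphism of the torus, it induces a homeomorphism $\mathcal Y(P)\to\mathcal Y(fP)$. Hence
\begin{equation}\label{bilip}
|\log N_{fP}(f\gamma)-\log N_P(\gamma)|\le\theta\log K .
\end{equation}
We also use the following observation.
\begin{itemize}
\item[(H)] Let $\Psi_r$ and $\Psi'_r$, $0\le r\le1$, be isotopies that start at the identity and agree at all times on $P$ and on the endpoints of $\gamma$. Then $\Psi_1\gamma$ and $\Psi_1'\gamma$ are homotopic in $\R^2\setminus\Psi_1P$. A homotopy is $\Psi_1\Psi_r^{-1}\Psi'_r\gamma$.
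\end{itemize}

The next lemma collects variants of classical properties of shortest homotopic paths \cite{HS}. We call $P$ \emph{$\delta$-dense} if every point of the plane is within $\delta$ of $P$.

\begin{lemma}\label{l:geodesic}
Let $\alpha^*$ be a geodesic in $\mathcal Y(P)$, and let $\alpha$ be any path with the same endpoints.
\begin{enumerate}
\item[(a)] $N(A\alpha^*)\le2^{1+\theta/2}N(A\alpha)$ for every invertible linear map $A$.
\item[(b)] $\pi\alpha^*$ lies in the convex hull of $\pi\alpha$.
\item[(c)] Suppose $P$ is $\delta$-dense, and let $z_0,\dots,z_m$ lie in this order on $\alpha^*$. Then there are $t_0\le\dots\le t_m$ such that $\alpha(t_i)$ is within $4\delta$ of $z_i$ in $\mathcal Y(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be a non-zero linear form. Call a \emph{wall} any lift of a level line of $\xi$ that avoids $P$. Walls are geodesic lines, and distinct walls are disjoint. Each wall separates $\mathcal Y(P)$, since it is a properly embedded line in the universal cover and stays away from each vertex. By uniqueness of geodesics, a wall that $\alpha^*$ crosses transversally is met only once.

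Take finitely many ordered points on $\alpha^*$. Unless $\xi\circ\pi$ is constant on $\alpha^*$, we can move them to transversal crossings of walls, preserving their weak order and changing the values of $\xi\circ\pi$ arbitrarily little. Each of these walls separates the earlier ones, and the initial point, from the final point. So $\alpha$ meets the same walls in the same order. Thus every finite sequence of values taken by $\xi\circ\pi$ along $\alpha^*$ is taken, up to an arbitrarily small error, along $\alpha$. This gives (b). Applied to the two coordinates of $A$, it gives (a).

For (c), note that the triangles have diameter at most $2\delta$. The closed triangles that meet $\alpha$ form a subtree of the dual tree. Their union is convex: a geodesic that left it through a boundary edge would have to return through the same edge, which is itself a geodesic. So every path passes within $2\delta$ of each point of the geodesic that joins its endpoints.

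Let $t_i$ be the first time at which $\alpha$ is within $2\delta$ of the part of $\alpha^*$ from $z_i$ onwards. These times are non-decreasing. Extend $\alpha|_{[0,t_i]}$ by a path of length at most $2\delta$ that ends on this part. The extended path passes within $2\delta$ of $z_i$, and it cannot do so before time $t_i$. This proves (c).
\end{proof}

The next statement says that the image of a taut path is almost taut. What matters is that the constant $C_\theta$ does not depend on the map.

\begin{proposition}\label{p:taut}
There is $C_\theta\ge1$, and for each $K\ge1$ there is $\delta(K)>0$, with the following property. Let $f$ be the lift of a diffeomorphism of $\T^2$ with $\|Df\|_\infty,\|Df^{-1}\|_\infty,\|D^2f\|_\infty\le K$. Let $P$ be $\delta(K)$-dense, and let the endpoints of $\gamma$ be at distance at least $1$. Then
\[
N(f\gamma^*)\le C_\theta\,N_{fP}(f\gamma).
\]
\end{proposition}
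\begin{proof}
In this proof $C$ depends only on $\theta$. Let $\alpha$ be a path in $\mathcal Y(P)$ with the endpoints of $\gamma^*$. We must show that $N(f\gamma^*)\le CN(f\alpha)$.

\emph{Step 1: short pieces.} Put $R=1/(4K^4)$. Cut $\gamma^*$ each time its projection reaches distance $R$ from the previous cut, and merge the last incomplete piece with the one before it. Each piece $\gamma_j^*$ projects into the ball of radius $2R$ about its initial point $y_j$, and
\begin{equation}\label{piece}
N(f\gamma_j^*)\ge(R/K)^\theta .
\end{equation}
Lemma \ref{l:geodesic}(c), applied to the cut points, gives consecutive subpaths $\alpha_j$ of $\alpha$. Adding two paths of length at most $4\delta$ turns $\alpha_j$ into a path $\bar\alpha_j$ with the endpoints of $\gamma_j^*$.

Let $\omega_j$ be the path with these endpoints whose image under $f$ is a geodesic in $\mathcal Y(fP)$. By Lemma \ref{l:geodesic}(b) in $\mathcal Y(fP)$, $\omega_j$ projects into the ball of radius $2K^2R$ about $y_j$. Let $A=Df(y_j)$. By the choice of $R$, on this ball
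\[
\tfrac12|A(x-x')|\le|f(x)-f(x')|\le\tfrac32|A(x-x')| .
\]
Using Lemma \ref{l:geodesic}(a), first in $\mathcal Y(P)$ and then in $\mathcal Y(fP)$, we get
\[
N(f\gamma_j^*)\le CN(A\gamma_j^*)\le CN(A\omega_j)\le CN(f\omega_j)\le CN(f\bar\alpha_j)\le CN(f\alpha_j)+C(K\delta)^\theta .
\]
For $\delta$ small, \eqref{piece} lets us absorb the last term. By superadditivity,
\begin{equation}\label{sum}
\sum_jN(f\gamma_j^*)\le CN(f\alpha).
\end{equation}

\emph{Step 2: a general partition.} Consider one of the sums \eqref{N} for $f\gamma^*$. Assume $16K^2\delta\le R$. By Lemma \ref{l:geodesic}(c), the increments of size at least $R/K$ are matched, in order, by increments of $f\alpha$ of at least half their size. They contribute at most $2^\theta N(f\alpha)$.

Now take an increment of size less than $R/K$. If its parameter interval contains a whole piece, we charge it to that piece by \eqref{piece}. Each piece is charged at most once. Otherwise it is the sum of at most two increments, each within one piece. So the small increments contribute at most $C\sum_jN(f\gamma_j^*)$, and \eqref{sum} concludes the proof.
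\end{proof}

\section{The dilute limit $c\to0$}\label{s:dilute}

For a process $F_s$ write $\langle F\rangle=\frac1t\int_0^t\E F_s\,ds$. This is the expectation for a probability measure on pairs $(s,\omega)$. Below, ``tight'' and ``in probability'' refer to this measure, and $t$ is large enough for \eqref{apriori} to hold.

Let $U=U^s$ be the solution of \eqref{NS} on $[s,\infty)$ with $U_s=u_s$ and the same noise. Put $w=u-U$ and $\mathcal R=\frac12\|w\|^2+E$. Then $\mathcal R_s=E_s$. The noise cancels in the equation for $w$, and we find
\begin{equation}\label{relative}
\begin{aligned}
\mathcal R'+\nu\|\nabla w\|^2+\frac2\beta E
&=-\int w\otimes w:\nabla U\,dx+c\int\bT:\nabla J_\ell U\,dx+\frac{2c}\beta\\
&\le2\|\nabla U\|_\infty\mathcal R+\frac{2c}\beta .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:main}
Choose $\kappa>0$ such that $a:=1/\beta+5\kappa<h$. Let $x_0,\dots,x_n$ be independent uniform points of $\T^2$, independent of the noise and of the solution. Put $x_i(r)=\Phi_r(x_i)$. Since $\Phi_r$ preserves area, at each fixed time the points $x_i(r)$ are independent and uniform, conditionally on the solution.

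Let $P_r$ be the periodic lift of $\{x_1(r),\dots,x_n(r)\}$. Let $\gamma_0$ be the horizontal segment of length $2\pi$ that starts at a lift of $x_0$. It avoids $P_0$ a.s. Define
\[
\gamma_r=\Phi_r\gamma_0,\qquad X_r=\log N_{P_r}(\gamma_r).
\]
The endpoints of $\gamma_r$ are always $2\pi$ apart, and $N_{P_r}(\gamma_r)$ is at most the length of $\gamma_r$. So \eqref{speed} and Jensen's inequality give
\begin{equation}\label{upper}
X_r\ge0,\qquad\E X_r\le r/\beta+\tfrac12|\log c|+C .
\end{equation}
We study the increment $Z_s=X_{s+1+T}-X_{s+1}$ over the window $I_s=[s+1,s+1+T]$. Let $\phi$ be the flow map of $U^s$ over $I_s$. The Newtonian counterpart of $Z_s$ is
\[
\bar Z_s=\log N_{\phi P_{s+1}}(\phi\gamma_{s+1})-X_{s+1}.
\]

\subsubsection*{Step 1: Newtonian windows}
We choose $T$ and $n$, depending only on $\nu$, $\beta$ and $(q_k)$, such that
\begin{equation}\label{newton}
\langle\bar Z\rangle\ge(a-3\kappa)T .
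\end{equation}
Let $\gamma^*$ be the taut path at time $s+1$, and put $\hat Z_s=\log\big(N(\phi\gamma^*)/N(\gamma^*)\big)$. By \eqref{bilip} and the Lipschitz property of $N$,
\[
|\bar Z_s|,\ |\hat Z_s|\le Y_s:=\theta\int_{I_s}\|\nabla U^s\|_\infty .
\]
By (N6) and \eqref{apriori}, $\langle Y^2\rangle\le CT^2$ with $C$ independent of $T$ and $n$, and $U^s_{s+1}$ is tight in $H$.

Choose a compact set $\mathcal K$ such that the probability $\eta$ of $\{U^s_{s+1}\notin\mathcal K\}$ satisfies $a\eta+\sqrt{C\eta}\le\kappa$. The path $\gamma^*$ and the field $U^s_{s+1}$ are independent of the noise after time $s+1$. So Proposition \ref{p:growth} applies conditionally on them. For large $T$ it gives $\langle\hat Z\rangle\ge(a-\kappa)T$. Fix such a $T$ with $\log C_\theta\le\kappa T$.

Suppose that $\phi$ satisfies the bounds of Proposition \ref{p:taut} with constant $K$, and that $P_{s+1}$ is $\delta(K)$-dense. Since $X_{s+1}\le\log N(\gamma^*)$, we then have $\bar Z_s\ge\hat Z_s-\kappa T$. The $C^2$ norms of $\phi^{\pm1}$ are tight by (N3). Taking $K$ large and then $n$ large, we make the probability of the opposite event as small as we wish. Its contribution to $\langle\hat Z-\bar Z\rangle$ is then at most $\kappa T$, by the bound on $\langle Y^2\rangle$. This proves \eqref{newton}. From now on $T$ and $n$ are fixed.

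\subsubsection*{Step 2: a bound valid in every window}
Let
\[
L_r=\max_{0\le i<j\le n}\frac{|v_r(x_i(r))-v_r(x_j(r))|}{d(x_i(r),x_j(r))}.
\]
Define a vector field componentwise by $\tilde v_r(x)=\min_i\big[v_r(x_i(r))+L_r\,d(x,x_i(r))\big]$. It is continuous in $r$, it is $\sqrt2L_r$-Lipschitz in $x$, and it agrees with $v_r$ at the tracers. So its flow moves the tracers exactly as $\Phi$ does. By (H) and \eqref{bilip},
\[
|Z_s|\le\sqrt2\,\theta\int_{I_s}L_r\,dr .
\]
Since $\|v(\cdot+z)-v\|\le|z|\,\|\nabla u\|$, averaging over the tracers gives $\E L_r^2\le(n+1)^2\E\|\nabla u_r\|^2$. By \eqref{apriori}, for $t\ge T+1$,
\begin{equation}\label{L2}
\langle Z^2\rangle\le Cn^2T^2 .
\end{equation}

\subsubsection*{Step 3: most windows are Newtonian}
Assume $\eps_p(t)<\eps_*$, $c\le c_0$ and $\ell\le\ell_0$. We claim that $Z-\bar Z\to0$ in probability as $\eps_*+c_0+\ell_0\to0$, uniformly in $t$ and in the solution.

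We have $\langle E\rangle\le\beta\eps_*/2+c_0$. The integral $\int_s^{s+1+T}\|\nabla U^s\|_\infty$ is tight by (N6) and \eqref{apriori}. Apply Gronwall's lemma to \eqref{relative}, and use $\|v-U^s\|\le\|w\|+\ell\|\nabla U^s\|_\infty$. We find that $\int_{I_s}\|v-U^s\|\,dr\to0$ in probability.

Let $\phi_r$, $r\in I_s$, be the flow of $U^s$ started at time $s+1$, and put $\bar x_i(r)=\phi_r(x_i(s+1))$. Gronwall's lemma gives
\[
\sup_{I_s}|x_i-\bar x_i|\le e^{Y_s}\int_{I_s}|(v_r-U^s_r)(x_i(r))|\,dr .
\]
The right-hand side tends to zero in probability, because $x_i(r)$ is conditionally uniform. Let $d_*$ be the least distance between two of the $\bar x_i$ during $I_s$. It is at least $e^{-Y_s}$ times the least distance at time $s+1$, so $1/d_*$ is tight. Therefore
\[
\zeta:=2d_*^{-1}\max_i\sup_{I_s}|x_i-\bar x_i|\longrightarrow0\quad\text{in probability.}
\]
If $\zeta<1$, the maps
\[
g_r(x)=x+\sum_i\big(1-2d(x,\bar x_i(r))/d_*\big)^+\big(x_i(r)-\bar x_i(r)\big)
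\]
are $(1-\zeta)^{-1}$-bi-Lipschitz homeomorphisms. The isotopy $g_r\circ\phi_r$ starts at the identity and moves the tracers as the flow of $v$ does. By (H) and \eqref{bilip}, $|Z_s-\bar Z_s|\le-\theta\log(1-\zeta)$. This proves the claim.

\subsubsection*{Step 4: conclusion}
By \eqref{L2} and Step 1, $Z-\bar Z$ is bounded in $L^2$. So Step 3 lets us fix $\eps_*$, $c_0$ and $\ell_0$ such that $\eps_p(t)<\eps_*$ implies $\langle|Z-\bar Z|\rangle\le\kappa T$. With \eqref{newton}, this gives $\langle Z\rangle\ge(1/\beta+\kappa)T$.

On the other hand the increments telescope, and \eqref{upper} yields
\[
t\langle Z\rangle\le\int_{t+1}^{t+1+T}\E X_r\,dr\le T\Big(\frac{t+1+T}\beta+\frac12|\log c|+C\Big).
\]
Hence $\kappa t\le\frac12|\log c|+C'$. This is impossible when $t\ge C_0(1+|\log c|)$ and $C_0$ is large. \qed

\subsection{Proof of Theorem \ref{t:small}}\label{ss:small}
We control the low modes and use Girsanov's theorem, as in the asymptotic coupling method \cite{GMR}. Put $\kappa=1/\beta-\Lambda>0$, and fix $M>\eta>0$. By (N6), (N3) and the ergodic theorem, there is $g$ such that every solution of \eqref{NS} with $\|\nabla U_s\|\le M$ satisfies, with probability at least $1/2$,
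\begin{equation}\label{event}
\int_s^{s+r}2\big(\|\nabla U\|_\infty-1/\beta\big)\le g-\kappa r\qquad\text{for all }r\ge0 .
\end{equation}

Condition on $\mathcal F_s$, and suppose that $E_s\le M$ and $\|\nabla u_s\|\le M$. Let $\Pi$ be the projection onto the modes with $\nu|k|^2<1/\beta$. Modify the definition of $U^s$ by adding the force $\beta^{-1}\Pi w$ to \eqref{NS}, until the time at which $\int_s^\cdot\|\Pi w\|^2$ reaches $L:=2Me^g/\kappa+1$. We have $\nu\|\nabla w\|^2+\beta^{-1}\|\Pi w\|^2\ge\beta^{-1}\|w\|^2$. So until that time \eqref{relative} improves to
\[
\mathcal R'\le2(\|\nabla U\|_\infty-1/\beta)\mathcal R+2c/\beta .
\]

Fix a horizon $T$. By Girsanov's theorem, $U$ has the law of a solution of \eqref{NS} on $[s,s+T]$ under a new measure, whose density has second moment at most $e^{CL}$. By the Cauchy--Schwarz inequality, \eqref{event} holds for $r\le T$ with probability at least $p:=e^{-CL}/4$ under the original measure. On this event, as long as the force is on,
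\[
E_{s+r}\le\mathcal R_{s+r}\le Me^{g-\kappa r}+\frac{2cT}\beta e^{g+2T/\beta},\qquad r\le T .
\]
If $c$ is small in terms of $T$, $M$ and $\eta$, the force therefore stays on up to time $s+T$, and $E_{s+r}<\eta$ for $r_0\le r\le T$. Here $r_0$ is defined by $Me^{g-\kappa r_0}=\eta/2$. Neither $p$ nor $r_0$ depends on $T$.

Call $s$ \emph{successful} if $E_s\ge\eta$ and $E_{s+r}<\eta$ for $r_0\le r\le T$. The distance between two successful times never lies in $[r_0,T]$. So they occupy measure at most $r_0$ in each interval of length $T$. It follows that
\[
p\,\limsup_{t\to\infty}\big\langle\mathbf 1\{\eta\le E\le M,\ \|\nabla u\|\le M\}\big\rangle\le r_0/T .
\]
Let $c\to0$ and then $T\to\infty$. By \eqref{apriori} with $m=2$, we get
\[
\limsup_{c\to0}\limsup_{t\to\infty}\langle E\rangle\le\eta+C/M ,
\]
uniformly in $\ell$ and in the datum. Since $\eta$ and $M$ are arbitrary and $\eps_p=\frac2\beta(\langle E\rangle-c)$, the theorem follows. \qed

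\subsection{About the 3D case}
The bound \eqref{speed} does not depend on the dimension. The argument with tracers does, because points do not obstruct curves in space. We do not know whether the onset precedes the coil-stretch transition in three dimensions.

\end{document}
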